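# A moving-average proof of the flow characterization of divergent extended geometrically finite representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tianqi Wang proved that a representation of a relatively hyperbolic group is divergent and extended geometrically finite if and only if its flat bundle has a dominated splitting over a suitable flow space. We give a short proof of the full theorem. The metric on the bundle is given by one integral formula, and domination follows because moving averages of a decreasing function decrease. The converse is proved without constructing boundary maps, and under weaker hypotheses.

## 1. The theorem

### Definitions

We follow [W1]. Let $\mathbb K=\mathbb R$ or $\mathbb C$, let $1\le k\le d/2$, and let $\rho:\Gamma\to \mathrm{SL}(d,\mathbb K)$ be a representation. We write $\gamma u$ for $\rho(\gamma)u$, and $|u|$ for the standard norm. The notation $\gamma_n\to\infty$ means that $\gamma_n$ leaves every finite set.

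The group $\Gamma$ is finitely generated and hyperbolic relative to a finite family $\mathcal P$ of finitely generated infinite subgroups. That is, it has a *Gromov model*: a proper geodesic hyperbolic space $X$, with a properly discontinuous isometric $\Gamma$-action, such that:

- $X$ is *taut*: every point is within a uniform distance of a geodesic line;
- there is an invariant family of disjoint open horoballs $B_P$, indexed by the conjugates $P$ of members of $\mathcal P$, with $\mathrm{Stab}(B_P)=P$, and $\Gamma$ acts cocompactly on the complement $X^{th}$ of their union.

Let $M=\partial X$ be the Bowditch boundary. Fix $o\in X$ on a geodesic line and put $|\gamma|_X=d_X(o,\gamma o)$. We write $\gamma_n\to p\in M$ if $\gamma_no\to p$.

Let $\sigma_1\ge\dots\ge\sigma_d$ denote singular values, and put
$$\alpha(\gamma)=\log\frac{\sigma_k(\gamma)}{\sigma_{k+1}(\gamma)}.$$
The representation is *$P_k$-divergent* if $\alpha(\gamma)\to\infty$ as $\gamma\to\infty$. It is *$P_k$-weakly dominated with respect to $X$* if, for some $c_0,C_0>0$ and all $\gamma\in\Gamma$,
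$$\alpha(\gamma)\ge c_0|\gamma|_X-C_0. \tag{1}$$

A *boundary extension* is a continuous equivariant surjection $\zeta:\Lambda\to M$ from a compact metrizable $\Gamma$-space. It is *minimal* if:

- the fibre over each conical point is a singleton;
- each point over a parabolic point $p$ is a limit $\lim h_nx$, where $h_n\in\mathrm{Stab}(p)$ and $\zeta(x)$ is conical.

Let $\mathrm{Fl}$ be the manifold of flags $x=(x^k\subset x^{d-k})$ in $\mathbb K^d$. Flags $x,y$ are *transverse* if $x^k\oplus y^{d-k}=y^k\oplus x^{d-k}=\mathbb K^d$. Following Weisman [We], $\rho$ is *extended geometrically finite* (EGF) if there is a boundary extension, with $\Lambda$ a closed invariant subset of $\mathrm{Fl}$, such that:

- flags in different fibres are transverse;
- there are open sets $C_q\supset\Lambda\setminus\zeta^{-1}(q)$ in $\mathrm{Fl}$, for $q\in M$, with the following property. If $\gamma_n\to p$, $\gamma_n^{-1}\to q$ and $K\subset C_q$ is compact, then $\gamma_nK$ eventually lies in any given neighbourhood of $\zeta^{-1}(p)$.

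Call a conical point *compactly attained* if some geodesic ray to it stays a bounded distance from $\Gamma o$. Let $\mathcal F(X)$ be the closure, for locally uniform convergence, of the set of unit speed geodesic lines whose two endpoints are compactly attained. For a boundary extension, set
$$Y=\mathcal F(\Lambda,\zeta,X)=\{(x,y,\ell)\in\Lambda^2\times\mathcal F(X):\ \zeta(x)=\ell(+\infty),\ \zeta(y)=\ell(-\infty)\}.$$
The group acts diagonally, and the flow $\phi^t$ replaces $\ell$ by $\ell(\cdot+t)$.

An *invariant splitting* is a continuous equivariant decomposition $\mathbb K^d=V_z\oplus W_z$, for $z\in Y$, which is constant along flow lines and has $\dim V_z=k$. A *metric* is a continuous family of Euclidean or Hermitian norms with $\|\gamma u\|_{\gamma z}=\|u\|_z$. Following Tholozan–Wang [TW], $\rho$ is *$P_k$-Anosov in restriction to $Y$* if some invariant splitting is *dominated* for some metric. This means that there are $C,c>0$ such that
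$$\frac{\|v\|_{\phi^tz}}{\|w\|_{\phi^tz}}\le Ce^{-ct}\frac{\|v\|_z}{\|w\|_z} \tag{2}$$
for all $z\in Y$, $t\ge0$ and nonzero $v\in V_z$, $w\in W_z$.

### Statements

**Theorem 1** (Wang [W1, Theorem 1.2]). *The following are equivalent.*

1. *$\rho$ is $P_k$-divergent and EGF.*
2. *There are a Gromov model $X$ and a minimal boundary extension $\zeta:\Lambda\to M$ such that $\rho$ is $P_k$-Anosov in restriction to $\mathcal F(\Lambda,\zeta,X)$.*

*When the second condition holds, $\rho$ is $P_k$-weakly dominated with respect to $X$.*

Wang assumes by convention that the splitting at $(x,y,\ell)$ does not depend on $\ell$ [W1, Remark 4.3]. We prove the following statement, which gives Theorem 1 with or without that convention.

**Theorem 2.** *For every Gromov model $X$, the following are equivalent.*

- **(a)** *$\rho$ is $P_k$-divergent and EGF, and an inequality (1) holds on each $P\in\mathcal P$.*
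- **(b)** *$\rho$ is $P_k$-Anosov in restriction to $\mathcal F(\Lambda,\zeta,X)$ for some minimal boundary extension, with a splitting independent of $\ell$.*
- **(c)** *$\rho$ is $P_k$-Anosov in restriction to $\mathcal F(\Lambda,\zeta,X)$ for some boundary extension.*

*These conditions imply (1) on all of $\Gamma$. Moreover, every $P_k$-divergent representation satisfies (1) on each $P\in\mathcal P$ for some Gromov model.*

### Previous work and what is new

Flow characterizations of relatively Anosov representations were proved by Canary–Zhang–Zimmer [CZZ] for Fuchsian groups and by Zhu–Zimmer [ZZ] in general. Wang's proof of Theorem 1, the only one I know, builds on theirs.

For the forward direction, Wang starts from Weisman's theorem on refining boundary extensions. He decomposes the flow space into thick and thin parts, cuts each cusp excursion into thirds, interpolates inner products on the middle third, and checks domination by cases. This method of building the metric comes from [ZZ], and the recent paper [WYZ] also draws on it. For the converse, he applies the theory of cocompact subflows [W2] to obtain boundary maps on a dense set. He extends them using minimality and the convention above, and then applies estimates from [ZZ].

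The present proof makes three simplifications.

1. **One formula for the metric (§3).** A moving average turns an estimate at visits to the orbit $\Gamma o$ into domination at all times, with the same constants. It needs no decomposition of the flow space, no interpolation and no cases.
2. **A converse without boundary maps (§5).** Limit flags over distinct points are transverse because their subspaces occur as the two summands at one point of $Y$. This removes the theory of cocompact subflows. It also removes the minimality hypothesis and the convention on $\ell$.
3. **A direct proof of minimality (§4).** North–south dynamics replaces the refinement theorem.

We use no result of [W1, W2, We, CZZ, ZZ]. The outside inputs are the singular value decomposition, standard hyperbolic geometry, and the Groves–Manning cusped space, which Wang's proof also needs.

## 2. Standard facts

### Geometry

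We use the following facts; see [BH, Chapter III.H], [Bo] and [Tu]. Tautness ensures that $M$ has at least two points.

**(G1)** The space $M$ and the convergence $\gamma_n\to p$ are independent of the model, and every $p\in M$ is such a limit. Each point $p$ is of exactly one of two kinds.

- *Conical:* there is a sequence $\gamma_n\to p$ with $\gamma_n^{-1}\to q$ and $\gamma_n^{-1}p\to p'\neq q$.
- *Parabolic:* $\mathrm{Stab}(p)$ is conjugate to a member of $\mathcal P$ and acts cocompactly on $M\setminus\{p\}$. Every sequence $h_n\to\infty$ in $\mathrm{Stab}(p)$ converges to $p$.

Fixed points of loxodromic elements are compactly attained and are dense in $M$.

**(G2)** The endpoints of a line depend continuously on it. If $\ell_n\to\ell$ and $t_n\to\pm\infty$, then points at bounded distance from $\ell_n(t_n)$ converge to $\ell(\pm\infty)$. Geodesics whose endpoints converge to two distinct points of $M$ meet a common ball.

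By (G1), (G2) and Arzelà–Ascoli, any two distinct points of $M$ are joined by a line of $\mathcal F(X)$. Likewise, the sets
$$Y_R=\{(x,y,\ell)\in Y: d_X(\ell(0),o)\le R\}$$
are compact. Note also that $\mathcal F(X)$ is closed under reversing lines, and that each of its lines lifts to $Y$.

**(G3)** There is $R_0$ such that any two points of $\Gamma o$ lie within $R_0$ of one line of $\mathcal F(X)$.

Indeed, each orbit point lies on a line. By hyperbolicity, one half of that line prolongs any given segment ending at the point, with uniformly bounded Gromov product at the junction. A long segment prolonged at both ends is a uniform quasigeodesic. For a short segment, use instead the line through one endpoint. In both cases the Morse lemma gives a nearby line of $\mathcal F(X)$. (Compare [ZZ, Lemma A.3].)

**(G4)** Only finitely many of the horoballs meet a given ball, and no horoball contains a line. Since the horoballs are open and disjoint, every line meets $X^{th}$.

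### Linear algebra

For an invertible matrix $g$, let $U_j(g)$ be the span of the $j$ longest axes of the image of the unit ball. In case of ties, fix a choice of ordered axes. The singular value decomposition gives
$$\operatorname{dist}(u,U_j(g))\le\sigma_{j+1}(g)\,|g^{-1}u|,\qquad \sigma_j(g)\operatorname{dist}(u,U_{d-j}(g^{-1}))\le|gu|. \tag{3}$$
The second inequality is the first applied to $g^{-1}$. Put $U(\gamma)=(U_k(\gamma),U_{d-k}(\gamma))\in\mathrm{Fl}$.

**(NS)** *Suppose that $\rho$ is divergent, $\gamma_n\to\infty$, $U(\gamma_n)\to a$ and $U(\gamma_n^{-1})\to b$. Then $\gamma_nx\to a$ uniformly on compact sets of flags $x$ transverse to $b$.*

This is the usual north–south dynamics; compare [BPS, Appendix A]. For a unit vector $u\in x^j$, with $j\in\{k,d-k\}$, the inequalities (3) give
$$\frac{\operatorname{dist}(\gamma_nu,U_j(\gamma_n))}{|\gamma_nu|}\le\frac{\sigma_{j+1}(\gamma_n)}{\sigma_j(\gamma_n)}\cdot\frac1{\operatorname{dist}(u,U_{d-j}(\gamma_n^{-1}))}.$$
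The first factor is $e^{-\alpha(\gamma_n^{\pm1})}$, which tends to $0$. The second is uniformly bounded for large $n$. This proves (NS).

## 3. The metric

Fix a flow space $Y$ and an invariant splitting. An *$R$-visit* of $z=(x,y,\ell)$ is a pair $(s,\gamma)\in\mathbb R\times\Gamma$ with $d_X(\ell(s),\gamma o)\le R$. Given nonzero $v\in V_z$ and $w\in W_z$, write
$$r(\gamma)=\frac{|\gamma^{-1}v|}{|\gamma^{-1}w|}.$$
Consider the following condition, which involves no metric on the bundle.

**$(D_R)$** There are $C,c>0$ such that, for all $z,v,w$ and all $R$-visits $(s,\eta)$, $(t,\gamma)$ of $z$ with $s\le t$,
$$r(\gamma)\le Ce^{-c(t-s)}\,r(\eta).$$

Domination implies $(D_R)$ for every $R$. Indeed, at an $R$-visit $(s,\gamma)$ the point $\gamma^{-1}\phi^sz$ lies in the compact set $Y_R$. So $\|u\|_{\phi^sz}=\|\gamma^{-1}u\|_{\gamma^{-1}\phi^sz}$ is uniformly comparable to $|\gamma^{-1}u|$.

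The next proposition is the converse. Summing norms along orbits with exponential weights is the classical way to build adapted metrics; see [Go] for dominated splittings. Here we integrate over a window of variable length whose endpoints never move backwards.

**Proposition 3.** *Suppose that $(D_R)$ holds and that every line comes at distance less than $R$ from $\Gamma o$. Then (2) holds for some metric, with the same constants $C,c$.*

*Proof.* For $z=(x,y,\ell)$, put $\psi_\gamma(z)=\max\{0,R-d_X(\ell(0),\gamma o)\}$. With the convention $1/0=\infty$, define
$$\chi(z)=\sum_\gamma\psi_\gamma(z),\qquad Q_z(u)=\sum_\gamma\psi_\gamma(z)\,|\gamma^{-1}u|^2,\qquad \tau(z)=\inf_{s\in\mathbb R}\Big(|s|+\frac1{\chi(\phi^sz)}\Big).$$
The sums are locally finite, hence continuous. All three objects are $\Gamma$-invariant, and $Q_z$ is positive definite where $\chi(z)>0$.

Every flow line meets the open set $\{\chi>0\}$, so $\tau$ is finite and locally bounded. Locally, then, the infimum is a minimum over a fixed compact interval, so $\tau$ is continuous. A minimizing $s$ satisfies $|s|<\tau(z)$ and $\chi(\phi^sz)>0$. Therefore
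$$\|v+w\|_z^2=\int_{-\tau(z)}^{\tau(z)}\Big(e^{cs}Q_{\phi^sz}(v)+e^{-cs}Q_{\phi^sz}(w)\Big)\,ds\qquad(v\in V_z,\ w\in W_z) \tag{4}$$
is positive definite, continuous and invariant. It defines a metric.

The triangle inequality gives $|\tau(\phi^tz)-\tau(z)|\le|t|$. Hence, for fixed $z$, both endpoints of the window
$$I_t=[\,t-\tau(\phi^tz),\ t+\tau(\phi^tz)\,]$$
are nondecreasing in $t$.

Fix nonzero $v\in V_z$ and $w\in W_z$. On $\Omega=\{s:\chi(\phi^sz)>0\}$, define a function and a measure by
$$f(s)=e^{2cs}\frac{Q_{\phi^sz}(v)}{Q_{\phi^sz}(w)},\qquad d\mu=e^{-cs}Q_{\phi^sz}(w)\,ds.$$
Let $\langle\cdot\rangle_t$ denote the $\mu$-average over $I_t\cap\Omega$. Changing variables in (4) gives
$$\frac{\|v\|^2_{\phi^tz}}{\|w\|^2_{\phi^tz}}=e^{-2ct}\langle f\rangle_t. \tag{5}$$

The ratio $Q_{\phi^sz}(v)/Q_{\phi^sz}(w)$ is a weighted mean of the numbers $r(\gamma)^2$ over $R$-visits $(s,\gamma)$. Thus $(D_R)$ gives $f(s')\le C^2f(s)$ for $s\le s'$ in $\Omega$. Consequently
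$$\bar f(s)=\sup\{f(s'):s'\in\Omega,\ s'\ge s\}$$
is nonincreasing on $\Omega$ and satisfies $f\le\bar f\le C^2f$.

The average of a nonincreasing function over an interval cannot increase when an endpoint moves to the right. For $t\ge0$, pass from $I_0$ to $I_t$ by moving first the right endpoint and then the left. We obtain
$$\langle f\rangle_t\le\langle\bar f\rangle_t\le\langle\bar f\rangle_0\le C^2\langle f\rangle_0 .$$
By (5), this is (2). ∎

## 4. The limit set

Assume that $\rho$ is divergent. Let $L\subset M\times\mathrm{Fl}$ be the set of limits of $(\gamma_n,U(\gamma_n))$ with $\gamma_n\to\infty$. It is compact and projects onto $M$. Its projection $\mathcal L\subset\mathrm{Fl}$ is the *limit set*. Consider the condition:

**(T)** If $(p,a),(q,b)\in L$ and $p\ne q$, then $a$ and $b$ are transverse.

**Proposition 4.** *A divergent representation is EGF if and only if (T) holds. In that case $L=\{(\zeta(a),a):a\in\mathcal L\}$ for a minimal boundary extension $\zeta:\mathcal L\to M$.*

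The description of the minimal extension as the limit set is due to Wang [W1, Theorem 1.3].

*Proof.* Say that $\gamma_n\to\infty$ has *type* $(p,a;q,b)$ if
$$(\gamma_n,U(\gamma_n))\to(p,a)\quad\text{and}\quad(\gamma_n^{-1},U(\gamma_n^{-1}))\to(q,b).$$
By compactness, every sequence tending to infinity has a subsequence with a type.

*EGF implies (T).* Let $\zeta_0$ and $(C_q)$ be as in the definition of EGF. Given $(p,a)\in L$, take a sequence of type $(p,a;q,b)$. The set $C_q$ is open and nonempty, and the flags transverse to $b$ are dense. So some $x\in C_q$ is transverse to $b$. By (NS), $\gamma_nx\to a$, whence $a\in\zeta_0^{-1}(p)$. Different fibres of $\zeta_0$ are transverse, so (T) holds.

*(T) implies EGF.* No flag is transverse to itself. Hence $L$ is the graph of a surjection $\zeta:\mathcal L\to M$, and different fibres are transverse. The graph is compact, so $\zeta$ is continuous.

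For equivariance, let $(\gamma_n)$ have type $(p,a;q,b)$ and let $\gamma\in\Gamma$. A subsequence of $(\gamma\gamma_n)$ has a type $(\gamma p,a';q,b')$. For $x$ transverse to both $b$ and $b'$, (NS) gives $a'=\lim\gamma\gamma_nx=\gamma a$. Thus $(\gamma p,\gamma a)\in L$.

Let $C_q$ be the set of flags transverse to every member of the compact set $\zeta^{-1}(q)$. It is open and contains $\mathcal L\setminus\zeta^{-1}(q)$. For a sequence of type $(p,a;q,b)$, (NS) gives
$$\gamma_nx\to a\in\zeta^{-1}(p)\quad\text{uniformly for $x$ in compact subsets of }C_q. \tag{6}$$
If we know only that $\gamma_n\to p$ and $\gamma_n^{-1}\to q$, then every subsequence has a further subsequence satisfying (6). So $\rho$ is EGF.

*Conical fibres.* Let $p$ be conical. Take a sequence as in (G1), which we may assume has type $(p,a;q,b)$. For $x\in\zeta^{-1}(p)$, the flags $\gamma_n^{-1}x$ eventually lie in a compact subset of $\mathcal L\setminus\zeta^{-1}(q)$. By (6), $x=\gamma_n(\gamma_n^{-1}x)\to a$. So the fibre is $\{a\}$.

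*Parabolic fibres.* Let $p$ be parabolic and let $y\in\zeta^{-1}(p)$. Take a sequence $(\gamma_n)$ of type $(p,y;q,b)$, and a flag $x\in\mathcal L$ over a conical point other than $q$. By (6), $y_n=\gamma_nx\to y$. The points $\zeta(y_n)$ are conical, so they differ from $p$.

Choose $h_n\in\mathrm{Stab}(p)$ so that $h_n^{-1}\zeta(y_n)$ stays in a compact subset of $M\setminus\{p\}$. Since $\zeta(y_n)\to p$, we have $h_n\to\infty$. Pass to a subsequence along which $(h_n)$ has type $(p,a';p,b')$. By (6), both $y_n=h_n(h_n^{-1}y_n)$ and $h_nx$ converge to $a'$. Hence $y=\lim h_nx$, and $\zeta$ is minimal. ∎

*Remark.* The current version of [We] asks in addition that $\bigcap_{q\in K}C_q$ be a neighbourhood of $\zeta^{-1}(M\setminus K)$ for every compact $K\subset M$. Our sets satisfy this, since the intersection is the open set of flags transverse to $\zeta^{-1}(K)$. So the theorems hold for either definition.

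## 5. From domination to EGF

We prove that (c) implies (a), together with (1) on all of $\Gamma$. The idea of recovering a dominated splitting from singular subspaces goes back to Bochi–Gourmelon [BG].

Assume (c). By §3, $(D_R)$ holds for every $R$. Let $z\in Y_R$, so that $(0,\mathrm{id})$ is an $R$-visit. Let $(t,\gamma)$ be another $R$-visit, with $t\ge0$.

By a dimension count, there is a unit vector $w\in W_z\cap U_{k+1}(\gamma)$. It satisfies $|\gamma^{-1}w|\le1/\sigma_{k+1}(\gamma)$. So (3) and $(D_R)$ give, for every unit $v\in V_z$,
$$\operatorname{dist}(v,U_k(\gamma))\le\sigma_{k+1}(\gamma)\,|\gamma^{-1}v|\le r(\gamma)\le Ce^{-ct}. \tag{7}$$

Symmetrically, let $(s,\eta)$ be an $R$-visit with $s\le0$. Using a unit vector $v\in V_z\cap U_{d-k+1}(\eta)$, we get, for every unit $w\in W_z$,
$$\operatorname{dist}(w,U_{d-k}(\eta))\le\sigma_{d-k+1}(\eta)\,|\eta^{-1}w|\le r(\eta)^{-1}\le Ce^{cs}. \tag{8}$$

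**Weak domination.** Let $\gamma\in\Gamma$. By (G3), some $z\in Y_{R_0}$ has an $R_0$-visit $(t,\gamma)$ with $t\ge0$. Necessarily $t\ge|\gamma|_X-2R_0$. Choose a unit vector $v\in V_z$ orthogonal to $U_{k-1}(\gamma)$. Then $|\gamma^{-1}v|\ge1/\sigma_k(\gamma)$, so (7) gives $e^{-\alpha(\gamma)}\le Ce^{-ct}$. This proves (1) on $\Gamma$. In particular, $\rho$ is divergent.

**Transversality.** Suppose that $(\gamma_n,U(\gamma_n))\to(p,a)$ and $(\eta_n,U(\eta_n))\to(q,b)$, with $p\ne q$. By (G3), there are points $z_n=(x_n,y_n,\ell_n)\in Y$ with $R_0$-visits $(s_n,\eta_n)$ and $(t_n,\gamma_n)$, where $s_n\le t_n$.

By (G2), the segments $\ell_n([s_n,t_n])$ meet a common ball. After shifting time, we may therefore assume that $s_n\le0\le t_n$ and $z_n\in Y_R$, for a fixed $R\ge R_0$. Then $s_n\to-\infty$ and $t_n\to+\infty$.

Pass to a subsequence with $z_n\to z$. By (7), (8) and continuity of the splitting,
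$$a^k=V_z,\qquad b^{d-k}=W_z .$$
Hence $a^k\oplus b^{d-k}=\mathbb K^d$. Exchanging the two sequences gives $b^k\oplus a^{d-k}=\mathbb K^d$. So (T) holds, and $\rho$ is EGF by Proposition 4. ∎

## 6. From EGF to domination

We prove that (a) implies (b). Assume (a), and let $\zeta:\mathcal L\to M$ be the minimal extension of Proposition 4. Over $Y=\mathcal F(\mathcal L,\zeta,X)$, the formulas
$$V_{(x,y,\ell)}=x^k,\qquad W_{(x,y,\ell)}=y^{d-k}$$
define an invariant splitting independent of $\ell$.

Fix $R$ so that every point of $X^{th}$ is at distance less than $R$ from $\Gamma o$. In this section, "visit" means $R$-visit. By (G4) and Proposition 3, it suffices to prove $(D_R)$.

The first estimate is a form of [W1, Lemma 6.5], which goes back to [CZZ]. We deduce it directly from (3).

**Lemma 5.** *There is $A\ge0$ such that, for all $z,v,w$ and all visits $(s,\eta)$, $(t,\gamma)$ with $s\le t$,*
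$$r(\gamma)\le e^{A-\alpha(\eta^{-1}\gamma)}\,r(\eta).$$

*Proof.* By invariance and scaling, assume that $(s,\eta)=(0,\mathrm{id})$ and $|v|=|w|=1$. Put $v'=\gamma^{-1}v/|\gamma^{-1}v|$. Applying (3) to $w$ and $v'$ gives
$$e^{\alpha(\gamma)}r(\gamma)\cdot\operatorname{dist}(w,U_k(\gamma))\cdot\operatorname{dist}(v',U_{d-k}(\gamma^{-1}))\le1. \tag{9}$$

Suppose that $e^{\alpha(\gamma)}r(\gamma)$ tends to infinity along a sequence of such data $z_n,t_n,\gamma_n,v_n,w_n$. Since $r(\gamma)\le\sigma_1(\gamma)/\sigma_d(\gamma)$, we have $\gamma_n\to\infty$, and hence $t_n\to\infty$. Pass to a subsequence of type $(p,a;q,b)$ along which, in the compact set $Y_R$,
$$z_n\to(x,y,\ell),\qquad z_n'=\gamma_n^{-1}\phi^{t_n}z_n\to(x',y',\ell').$$

The point $z_n$ has the visit $(t_n,\gamma_n)$, and $z_n'$ has the visit $(-t_n,\gamma_n^{-1})$. By (G2), $p=\zeta(x)\ne\zeta(y)$ and $q=\zeta(y')\ne\zeta(x')$. So by (T), $a$ is transverse to $y$ and $b$ is transverse to $x'$.

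The unit vectors $w_n$ accumulate only in $y^{d-k}$, and the unit vectors $v_n'$ accumulate only in $(x')^k$. Both distances in (9) are therefore bounded away from zero for large $n$. This is a contradiction. ∎

**Proof of $(D_R)$.** By divergence, there is $T>0$ such that $\alpha(g)\ge A+1$ whenever $|g|_X\ge T-2R$. The visit times of a point $z=(x,y,\ell)$ form a closed subset of $\mathbb R$. Call a pair of visits $(s,\eta),(t,\gamma)$ a *step* if $t$ is the first visit time in $[s+T,\infty)$.

We claim that there is $C_1\ge0$ such that every step satisfies
$$\alpha(\eta^{-1}\gamma)\ge c_0(t-s)-C_1. \tag{10}$$
If $t=s+T$, this holds as soon as $C_1\ge c_0T$. Otherwise, $\ell([s+T,t))$ is connected and misses $X^{th}$, so it lies in a single horoball $B$. Both $\eta^{-1}B$ and $\gamma^{-1}B$ are then within $R+T$ of $o$.

By (G4), these two horoballs can be written as $g_1B_P$ and $g_2B_P$, where $P\in\mathcal P$ and $g_1,g_2$ lie in a fixed finite set. Hence $g_1^{-1}\eta^{-1}\gamma g_2\in P$. Multiplication on either side by elements of a finite set changes $\alpha$ and $|\cdot|_X$ by bounded amounts. So (10) follows from (1) on $P$ and from $|\eta^{-1}\gamma|_X\ge t-s-2R$.

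For a step, put $\beta=\alpha(\eta^{-1}\gamma)-A$. The choice of $T$ gives $\beta\ge1$, so (10) yields
$$c_0(t-s)\le\beta+A+C_1\le(1+A+C_1)\beta .$$
Set $c=c_0/(1+A+C_1)$. By Lemma 5, every step satisfies $r(\gamma)\le e^{-c(t-s)}r(\eta)$.

Now let $(s,\eta)$ and $(t,\gamma)$ be any visits with $s\le t$. Starting from $(s,\eta)$, take steps as long as the current time is at most $t-T$. No step passes $t$, because $t$ is a visit time. We end at a visit $(s',\eta')$ with $t-T<s'\le t$. Multiplying the estimates for the steps and applying Lemma 5 once more gives
$$r(\gamma)\le e^Ar(\eta')\le e^{A}e^{-c(s'-s)}r(\eta)\le e^{A+cT}e^{-c(t-s)}r(\eta).$$
This is $(D_R)$. ∎

Since (b) trivially implies (c), the three conditions of Theorem 2 are equivalent.

## 7. Choosing the model

It remains to prove the last sentence of Theorem 2. As in [W1], the idea is to shorten distances in the cusps. We use the Groves–Manning construction [GM] in the form given by Hruska, which allows any proper left-invariant metric on the group.

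**Cusped space theorem** ([H, §4, and the implication (RH-6)⇒(RH-3) in §5]). *Let $(\Gamma,\mathcal P)$ be relatively hyperbolic, let $S$ be a finite generating set, and let $D$ be a proper left-invariant integer-valued metric on $\Gamma$. For each coset $gP$ with $P\in\mathcal P$, form a graph with vertex set $gP\times\{0,1,2,\dots\}$. Join $(h,n)$ to $(h,n+1)$, and join $(h,n)$ to $(h',n)$ whenever $0<D(h,h')\le2^n$. Attach these graphs to the Cayley graph of $(\Gamma,S)$ along level $0$. The resulting graph $X$ is proper and hyperbolic, and the action of $(\Gamma,\mathcal P)$ on it is cusp uniform. That is, $X$ satisfies the definition of a Gromov model, except possibly tautness.*

If $\mathcal P$ is empty there is nothing to prove, so assume it is not. Then $X$ is also taut. Indeed, every vertex lies on a vertical geodesic ray, and these rays fall into finitely many orbits. Each of them is asymptotic to a line, since the Bowditch boundary has at least two points.

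Let $\rho$ be divergent, and fix a finite symmetric generating set $S$. Give each element of $S$ weight $1$, and give every other $\gamma\in\Gamma$ the weight
$$2+\lfloor\min\{\alpha(\gamma),\alpha(\gamma^{-1})\}\rfloor .$$
Let $D(\eta,\gamma)$ be the least total weight of a word representing $\eta^{-1}\gamma$. This is a left-invariant metric. It is proper because all weights are at least $1$ and, by divergence, only finitely many elements have weight below any given bound.

Form $X$ using $D$. For $h\in P\in\mathcal P$, put $n=D(\mathrm{id},h)$, so that $n\le\alpha(h)+2$. Since $n\le 2^n$, we can travel from $\mathrm{id}$ to $h$ by going up $n$ levels, across at most one edge, and down again. Thus
$$d_X(\mathrm{id},h)\le2n+1\le2\alpha(h)+5 .$$
Changing the base point alters $|\cdot|_X$ by a bounded amount, so (1) holds on each $P\in\mathcal P$. This completes the proof of Theorem 2, and hence of Theorem 1. ∎
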